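\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\aff}{aff}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\title{The Alon--Kupavskii Problems on Sparse\\ Faithful Unit Distance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A faithful realization of a graph in $\R^d$ puts its vertices at distinct
points so that two points are at distance one exactly when the vertices are
adjacent. We prove that every graph with fewer than $\binom{d+2}{2}$ edges has
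such a realization, the only exception being $K_{3,3}$, with any number of
isolated vertices, for $d=3$. This answers a question of Alon and Kupavskii.
We also solve their problem for bipartite graphs, where the threshold is
$\binom{d+3}{2}-6$. Finally, a graph of maximum degree $d$ has a faithful
realization in $\R^d$ provided that no three vertices of degree $d$ share a
neighborhood. The main construction builds a stress-free Gram representation by
one-coordinate lifts, completes it by points off the sphere, and removes
unwanted unit distances by transversality.
\end{abstract}

\noindent\textbf{Keywords.}
faithful unit distance graphs, Euclidean dimension, Gram representations,
stress-free frameworks, transversality

\par\noindent\textbf{Mathematics Subject Classification (2020).}
05C62, 52C10, 52C25

\section{Introduction}\label{sec:intro}
The dimension of a graph, introduced by Erd\H{o}s, Harary, and
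Tutte~\cite{EHT}, is the least $d$ for which its vertices can be put at
distinct points of $\R^d$ with all edges of length one. Such a realization is
\emph{faithful} if no nonadjacent pair is at distance one. The two notions are
far apart. Every bipartite graph has dimension at most four, whereas faithful
realizations of bipartite graphs can require arbitrarily many dimensions.

Erd\H{o}s and Simonovits~\cite{ES} asked whether, for $d\ge4$, the clique
$K_{d+2}$ has the fewest edges among graphs of dimension greater than $d$.
Frankl, Kupavskii, and Swanepoel~\cite{FKS} proved that it does. Alon and
Kupavskii~\cite{AK} posed the faithful version. Let $g(d)$ be the least number
of edges in a graph with no faithful realization in $\R^d$, and let $g_2(d)$ be
the same minimum over bipartite graphs. They asked for both values, and in
particular whether $g(d)=\binom{d+2}{2}$ for $d\ge4$. In that range they proved
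\begin{equation}\label{eq:AK}
 \binom{d+2}{2}\le g_2(d)\le\binom{d+3}{2}-6 .
\end{equation}
To our knowledge, both problems have remained open.

Our plan comes from Nguyen's proof of the sparse-complement conjecture for two
distinct eigenvalues~\cite{Ng}. There a sparse graph is encoded by stress-free
Gram vectors, which are enlarged one coordinate at a time. An edge count pays
for the coordinates, and transversality supplies the remaining entries of the
pattern. This suits unit distances, because on a sphere of radius $1/\sqrt2$
distance one means orthogonality. A lift in~\cite{Ng} enforces a single edge,
however, and we have about $d^2/2$ edges for $d$ coordinates. We use
stress-freeness to make one coordinate absorb a whole layer of vertices.

\paragraph{Our contributions}
We determine $g(d)$ for every $d$, and we show that the upper bound
in~\eqref{eq:AK} is the value of $g_2(d)$. We also prove that maximum degree $d$
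permits a faithful realization in $\R^d$ as soon as one local configuration is
excluded. It follows that $\Delta+1$ dimensions suffice for maximum degree
$\Delta$, which is optimal for every $\Delta\ge3$.

\subsection{The main results and notation}
Graphs are finite and simple. We write $e(H)$ for the number of edges and
$\Delta(H)$ for the maximum degree, taken to be $0$ if there are no vertices.
Distinct vertices with the same open neighborhood are \emph{twins}. We
abbreviate $T\cup\{u\}$ and $T\setminus\{u\}$ to $T+u$ and $T-u$.

\begin{theorem}[Edge threshold]\label{thm:main}
Let $d\ge1$ and $e(H)<\binom{d+2}{2}$. Then $H$ has a faithful realization in
$\R^d$, unless $d=3$ and $H$ consists of $K_{3,3}$ and isolated vertices.
Consequently,
\[
 g(3)=9,\qquad g(d)=\binom{d+2}{2}\quad(d\ne3).
\]
\end{theorem}

\begin{theorem}[Bipartite threshold]\label{thm:bip}
For every $d\ge3$ we have $g_2(d)=\binom{d+3}{2}-6$.
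\end{theorem}

\begin{theorem}[Degree threshold]\label{thm:deg}
Let $d\ge1$ and $\Delta(H)\le d$. If no three vertices of degree $d$ have the
same neighborhood, then $H$ has a faithful realization in $\R^d$. In
particular, every graph $H$ has one in $\R^{\Delta(H)+1}$.
\end{theorem}

From now on we rescale so that edges have length $\sqrt2$. Two points of the
unit sphere $\Sph\subset\R^d$ are then at this distance exactly when they are
orthogonal. Linear and affine independence always refer to families indexed by
vertices, so a repeated point makes a family dependent.

\begin{definition}[Regular placements]
A \emph{placement} of $H$ is a map $p:V(H)\to\R^d$, not necessarily injective,
with $\|p_u-p_v\|=\sqrt2$ for every edge $uv$. Given a linear order on $V(H)$,
let $N^-(v)$ be the set of earlier neighbors of $v$. The placement is
\emph{regular} if $p(N^-(v)+v)$ is affinely independent for every $v$.
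\end{definition}

\begin{definition}[Released nonedges]
A nonedge $uv$ is \emph{released} at $p$ if there are placements $q$
arbitrarily close to $p$ with $\|q_u-q_v\|\ne\sqrt2$. We allow $q=p$.
\end{definition}

Section~\ref{sec:lift} contains the edge count and the lifting construction.
Section~\ref{sec:generic} shows that nonedges can be released one at a time, and
Section~\ref{sec:completion} adds the vertices that do not fit on the sphere.
The realizations in the three theorems are assembled in
Section~\ref{sec:proof}, and the obstructions are given in
Section~\ref{sec:sharp}.

\section{Related work and positioning}\label{sec:related}
Besides the edge threshold, Frankl, Kupavskii, and Swanepoel~\cite{FKS} proved
that maximum degree $d$ gives dimension at most $d$, apart from graphs containing
$K_{3,3}$ when $d=3$. Their realizations may contain unwanted unit distances.
Working on the sphere, and spending a dimension to remove a vertex of large
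degree, are ideas that we share with their paper.

For faithful realizations, Maehara and R\"odl~\cite{MR} showed that $2\Delta$
dimensions suffice. Alon and Kupavskii~\cite{AK} proved the bipartite case of
Theorem~\ref{thm:deg}, with the degree condition on one side only. The bipartite
obstruction in Section~\ref{sec:sharp} is theirs.

Lov\'asz, Saks, and Schrijver~\cite{LSS} constructed orthogonal representations
one vertex at a time. Hall~\cite{Hall} recently proved Maehara's conjecture that
every graph has vectors in $\R^{\Delta+1}$ that are orthogonal exactly on its
edges. He analyzes the construction of~\cite{LSS} along a maximum cardinality
search of the complement. Our layers are a coarse form of his ordering, and
Lemma~\ref{lem:lift} gives a short route to the linear independence on which
his theorem rests. Hall's theorem allows parallel vectors, but up to separating
these it already gives the bound $\Delta+1$ in Theorem~\ref{thm:deg}.

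Orthogonal representations alone cannot give Theorem~\ref{thm:main} or the main
assertion of Theorem~\ref{thm:deg}. The clique $K_{d+1}$ has maximum degree $d$
and only $\binom{d+1}{2}$ edges, yet it does not fit on $\Sph$. The new
ingredients are the layer-by-layer lift, the control of all distances involving
points off the sphere, and a count of complete multipartite subgraphs that
identifies $K_{3,3}$ as the sole exception. Our proofs do not rely on any of the
results quoted above.

\section{Budget, layers, and Gram lifts}\label{sec:lift}
\begin{lemma}[Edge budget]\label{lem:budget}
If $s\ge0$ and $e(F)<\binom{s+2}{2}$, then some $Y\subseteq V(F)$ satisfies
$|Y|+\Delta(F-Y)\le s$.
\end{lemma}
\begin{proof}
If $\Delta(F)\le s$, take $Y=\emptyset$. This covers $s=0$. Otherwise delete a
vertex of degree at least $s+1$. Fewer than $\binom{s+1}{2}$ edges remain, and
induction on $s$ applies.
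\end{proof}

\begin{lemma}[Triple budget]\label{lem:triple}
Let $d\ge1$ and $e(H)<\binom{d+2}{2}$. Then one of the following holds.
\begin{enumerate}
\item There is $X\subseteq V(H)$ with $|X|+\Delta(H-X)\le d$ such that no three
pairwise nonadjacent vertices of degree $d$ outside $X$ are all adjacent to
every vertex of $X$.
\item We have $d=3(k-1)$ for some $k\ge2$, and $H$ consists of isolated vertices
and a complete $k$-partite graph with parts of size three.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider families of disjoint independent triples, made of vertices of degree
exactly $d$, in which any two triples are completely joined. Choose an
inclusion-maximal family, possibly empty. Let it have $k$ triples with union
$B$, and put $s=d-3k$. The degree condition gives $3(k-1)\le d$, so $s\ge-3$.
Exactly $3kd-9\binom k2$ edges meet $B$. Hence
\begin{equation}\label{eq:budget}
 e(H-B)<\binom{d+2}{2}-3kd+9\binom k2=\frac{(s+2)(s+1)}2 .
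\end{equation}
This excludes $s=-1$ and $s=-2$. If $s=-3$, then $H-B$ has no edges and every
vertex of $B$ has all its neighbors in $B$, which is (ii).

If $s\ge0$, apply Lemma~\ref{lem:budget} to $H-B$ and put $X=B\cup Y$. Then
$|X|+\Delta(H-X)\le3k+s=d$. Three vertices of the kind forbidden in (i) would
form a further triple completely joined to $B$, against maximality.
\end{proof}

Now fix a graph $F$ and an integer $m\ge\Delta(F)$. Define \emph{layers}
$V_0,V_1,\ldots$ recursively. Put $U_i=V_0\cup\dots\cup V_{i-1}$, with
$U_0=\emptyset$, and let $V_i$ be a maximal independent subset of
\[
 \{v\notin U_i:\ v\text{ has exactly $i$ neighbors in }U_i\}.
\]
A layer may be empty. A vertex $v\in V_i$ has \emph{level} $\ell(v)=i$. We order
the vertices by level, breaking ties arbitrarily, so that
$N_F^-(v)=N_F(v)\cap U_{\ell(v)}$. Call a set $T$ \emph{admissible} if
\[
 |T\cap U_i|\ge i\qquad(0\le i\le|T|).
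\]
In particular, an admissible set $T$ lies in $U_{|T|}$.

\begin{lemma}[Layers]\label{lem:layers}
The layers $V_0,\dots,V_m$ cover $V(F)$, and the following hold.
\begin{enumerate}
\item The set $N_F^-(v)$ is admissible and has $\ell(v)$ elements.
\item An admissible set $T$ stays admissible if we delete its last vertex, or if
we add a vertex of level at most $|T|$.
\item Twins lie in the same layer.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that every vertex outside $U_i$ has at least $i$ neighbors in $U_i$.
Assume this for $i$, and let $v\notin U_{i+1}$. Either $v$ has more than $i$
neighbors in $U_i$, or it has exactly $i$ and, by maximality, a neighbor in
$V_i$. This proves the claim. Taking $i=m+1$ shows that the layers cover $V(F)$,
and taking $i\le\ell(v)$ gives (i).

If the last vertex of $T$ lies in $U_i$, then so does all of $T$. This gives the
first part of (ii). The second part holds because $T\subseteq U_{|T|}$. Finally,
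a vertex of level $i$ has exactly $i$ neighbors in $U_{i+1}$, while a vertex of
higher level has more. This proves (iii).
\end{proof}

An \emph{$r$-representation} is a family of unit vectors $x_v\in\R^r$, for
$v\in U_r$, in which adjacent vertices are orthogonal and every admissible set
of size at most $r$ is linearly independent. In particular the earlier neighbors
of each vertex are independent. This is a triangular form of the stress-free
condition of~\cite{Ng}, and it lets us correct all edges after a lift.

\begin{lemma}[One-coordinate lift of a layer]\label{lem:lift}
An $r$-representation exists for every $r\ge0$.
\end{lemma}
\begin{proof}
The case $r=0$ is vacuous. Let $x$ be an $r$-representation, and extend it to
$U_{r+1}$ by setting $x_v=0$ for $v\in V_r$. Adjacent vertices are still
orthogonal. For each $v\in U_{r+1}$, the vectors of $N_F^-(v)$ are independent
by Lemma~\ref{lem:layers}(i).

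For an admissible set $T$ of size $r+1$ and $z\in\R^{U_{r+1}}$, let $D_T(z)$ be
the determinant with rows $(x_v,z_v)$, $v\in T$. The first $r$ vertices of $T$
form an admissible set, so their vectors are a basis of $\R^r$. Thus $D_T$ is a
nonzero linear form in $z$. Fix $z$ at which none of these finitely many forms
vanishes.

For small $t$, define $x_v(t)$ in the order of the vertices, as the solution
$y\in\R^r$ nearest to $x_v$ of the linear system
\[
 y^\top x_u(t)=-t^2z_uz_v\qquad(u\in N_F^-(v)).
\]
By induction along the order, the coefficient vectors are independent for small
$t$, the solution is continuous in $t$, and $x_v(0)=x_v$. Put
\[
 y_v(t)=(x_v(t),\,tz_v)\in\R^{r+1}.
\]
These vectors are orthogonal on every edge of $F[U_{r+1}]$.

Let $t\ne0$ be small. Admissible sets of size at most $r$ remain independent by
continuity. For an admissible $T$ of size $r+1$, the determinant of its vectors
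is $t\,(D_T(z)+o(1))\ne0$. Each $v\in U_{r+1}$ belongs to the admissible set
$N_F^-(v)+v$, of size at most $r+1$, so $y_v(t)\ne0$. Normalizing the vectors
gives an $(r+1)$-representation.
\end{proof}

\section{Transversality and genericity lemmas}\label{sec:generic}
Let $S\subset\R^d$ be affinely independent, with $1\le|S|\le d$, circumcenter
$c$, and circumradius $R<\sqrt2$. Let $\Gamma(S)$ be its circumsphere within
$\aff S$, and let $\Sigma(S)$ be the set of points at distance $\sqrt2$ from all
of $S$. Then $\Sigma(S)$ is the sphere of dimension $d-|S|$, center $c$, and
radius $\sqrt{2-R^2}$ in the flat through $c$ orthogonal to $\aff S$. Put
$\Gamma(\emptyset)=\emptyset$ and $\Sigma(\emptyset)=\R^d$.

We use this notation in two situations. If $p$ is regular, then $p(N^-(v))$ is
such a set or is empty. If $S\subset\Sph$ is affinely independent and
$1\le|S|\le d$, then $R\le1$ and $\Gamma(S)\subseteq\Sph$.

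\begin{lemma}[Spheres]\label{lem:sphere}
Let $|S|\le d-1$ and $y\notin\Gamma(S)$. The points of $\Sigma(S)$ at distance
$\sqrt2$ from $y$ form a nowhere dense subset of $\Sigma(S)$. If $|S|=d-1$,
there are at most two of them.
\end{lemma}
\begin{proof}
This is clear for $S=\emptyset$. Otherwise, for $w\in\Sigma(S)$,
\[
 \|y-w\|^2-2=\|y-c\|^2-R^2-2(y-c)^\top(w-c).
\]
If $y\in\aff S$, the right side is a nonzero constant. If $y\notin\aff S$, its
zeros form a proper hyperplane section of $\Sigma(S)$.
\end{proof}

\begin{lemma}[Extension and release]\label{lem:extend}
Let $p$ be a regular placement of $H$.
\begin{enumerate}
\item Every placement of an initial segment of the order that is sufficiently
close to $p$ extends to a placement $q$ of $H$. The extension can be chosen to
tend to $p$ as the given points tend to those of $p$.
\item Let $u<v$ be nonadjacent. If $|N^-(v)|\le d-1$ and
$p_u\notin\Gamma(p(N^-(v)))$, then $uv$ is released. Both conditions hold when
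$p(N^-(v)+u)$ is linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $p_v-p_u$, for $u\in N^-(v)$, are linearly independent. By the
implicit function theorem, the equations $\|q_v-q_u\|^2=2$ for $u\in N^-(v)$
have a solution $q_v$ near $p_v$ that depends continuously on the earlier
points. Applying this to one vertex after another gives (i).

For (ii), keep all vertices before $v$ fixed and move $v$ slightly within
$\Sigma(p(N^-(v)))$. By Lemma~\ref{lem:sphere} we can make its distance to $p_u$
different from $\sqrt2$. Then apply (i).
\end{proof}

\begin{lemma}[Simultaneous release]\label{lem:release}
Let $p$ be a regular placement of $H$ at which every nonedge is released.
Suppose that every pair of twins $u<v$ satisfies $p_u\ne p_v$ or
$|N^-(v)|\le d-1$. Then $H$ has a faithful realization in $\R^d$.
\end{lemma}
\begin{proof}
Suppose that a nontrivial combination $\sum\omega_{uv}\|q_u-q_v\|^2$ over the
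edges has zero differential at $p$. At the last vertex $v$ incident with a
nonzero coefficient we get
\[
 \sum_{u\in N^-(v)}\omega_{uv}(p_v-p_u)=0,
\]
contrary to regularity. Thus the edge equations are transversal, and the
placements near $p$ form a real-analytic manifold. Let $\mathcal C$ be a
connected open neighborhood of $p$ in it.

For a nonedge $uv$, the function $\|q_u-q_v\|^2-2$ is not identically zero on
$\mathcal C$. For twins $u<v$, neither is $\|q_u-q_v\|^2$. Indeed, either it is
nonzero at $p$, or we can move $v$ while fixing $u$, as in the previous proof.
The zero sets of these finitely many analytic functions are nowhere dense, so
some $q\in\mathcal C$ avoids them all.

In $q$, distance $\sqrt2$ occurs exactly on the edges. Two vertices at the same
point would therefore be twins, and twins are at distinct points. Hence $q$ is
injective.
\end{proof}

\begin{lemma}[Density]\label{lem:density}
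Let $F'$ be an ordered graph in which each vertex has at most $m-2$ earlier
neighbors. Let $\cR$ be the set of families of unit vectors in $\R^m$ that are
orthogonal on the edges of $F'$ and linearly independent on every $N^-(v)$. A
polynomial $f$ that is nonzero at one point of $\cR$ is nonzero on an open dense
subset of $\cR$.
\end{lemma}
\begin{proof}
Openness is clear. For density we use induction on the number of vertices. Let
$w$ be the last vertex, and let $\cR'$ be the corresponding set for $F'-w$. For
$x\in\cR'$, let $\gamma(x)$ be the Gram determinant of $N^-(w)$. The points of
$\cR$ are the pairs $(x,y)$ with $\gamma(x)\ne0$ and $y\in\Sph_x$, where
$\Sph_x$ is the unit sphere in the orthogonal complement of the vectors of
$N^-(w)$. This sphere has a fixed positive dimension and varies continuously
with $x$.

The moments of the uniform measure on $\Sph_x$ are polynomials in the entries of
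the orthogonal projector $\Pi_x$ onto its span. To see this, note that each is a
constant multiple of the corresponding moment of $\Pi_x\xi$, for a standard
Gaussian vector $\xi$. Also $\gamma(x)\Pi_x$ is polynomial in $x$. Hence, for
large $N$, the mean of $\gamma(x)^Nf(x,y)^2$ over $y\in\Sph_x$ is a polynomial
$h(x)$.

By hypothesis $h$ is nonzero somewhere on $\cR'$, so by induction it is nonzero
on a dense subset. For each such $x$ with $\gamma(x)\ne0$, the function
$f(x,\cdot)$ is not identically zero on the connected analytic manifold
$\Sph_x$. It is therefore nonzero on a dense subset of $\Sph_x$, and the lemma
follows.
\end{proof}

\section{Completion off the sphere}\label{sec:completion}
Throughout this section, $d\ge1$ and $X\subseteq V(H)$ satisfies
$|X|+\Delta(H-X)\le d$. Put
\[
 F=H-X,\qquad m=d-|X|,
\]
and take the layers $V_0,\dots,V_m$ of $F$. Order $V(H)$ by listing $X$ first
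and then the layers. For $v\in V(F)$ put $A(v)=X\cup N_F^-(v)$. A vertex of
$V_m$ is \emph{critical} if it is adjacent to all of $X$. Critical vertices are
pairwise nonadjacent and have degree $d$ in $H$. Every other vertex has at most
$d-1$ earlier neighbors.

Write $\R^d=\R^X\oplus\R^m$. Given an $m$-representation $x$ of $F$, let $p$
send $X$ to the standard basis of $\R^X$, and put $p_v=x_v\in\R^m$ for
$v\in U_m$. These points lie on $\Sph$, and
\begin{equation}\label{eq:indep}
 p(X\cup T)\text{ is linearly independent for every admissible $T$ with }
 |T|\le m .
\end{equation}
For $v\in V_m$, the set $p(A(v))$ is thus a basis of $\R^d$. So
$\Sigma(p(A(v)))$ consists of two points, which we call the \emph{apexes} of
$v$. They are at distance $2\sqrt{2-R^2}\ge2$ from each other. \emph{No apex
lies on $\Sph$}, since such a point would be a unit vector orthogonal to a
basis.

\begin{lemma}[Generic apexes]\label{lem:apex}
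The representation $x$ can be chosen with the following property. If
$u,v\in V_m$ have no neighbor in $V_{m-1}$, then no apex of $u$ is at distance
$\sqrt2$ from an apex of $v$. Here $V_{-1}=\emptyset$.
\end{lemma}
\begin{proof}
If $m=0$, all vertices of $V_0$ have the same two apexes. If $m=1$, every vertex
of $V_1$ has a neighbor in $V_0$. So let $m\ge2$, and let $\cR$ be the set in
Lemma~\ref{lem:density} for $F'=F[U_{m-1}]$.

Fix $u,v$ as in the statement. The sets $T=N_F(u)$ and $T'=N_F(v)$ are
admissible subsets of $U_{m-1}$ of size $m$. Each $x\in\cR$ determines
$S=p(X\cup T)$ and $S'=p(X\cup T')$. When both are affinely independent, write
$\Sigma(S)=\{c\pm w\}$ and $\Sigma(S')=\{c'\pm w'\}$, and put
\[
 \Phi(x)=\prod_{y\in\Sigma(S)}\ \prod_{y'\in\Sigma(S')}
          \bigl(\|y-y'\|^2-2\bigr).
\]
This is even in $w$ and in $w'$, so it is a polynomial in $c$, $c'$, $ww^\top$,
and $w'w'^\top$. Here $c$ is the projection of the origin onto $\aff S$, and
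$ww^\top$ is $1+\|c\|^2$ times the projector onto the normal line of $\aff S$.
Both are rational in $x$. Their denominators are powers of the Gram determinant
$\gamma$ of the differences from one point of $S$ to the others. Define
$\gamma'$ likewise for $S'$. Then $f=(\gamma\gamma')^N\Phi$ is a polynomial for
large $N$.

We exhibit a point of $\cR$ where $f\ne0$. Take an $(m-1)$-representation and
view it in $\R^{m-1}\subset\R^m$. It belongs to $\cR$. The $m$ vectors of $T$
span $\R^{m-1}$, so they satisfy a linear relation $\sum_{t}\alpha_tx_t=0$,
unique up to scale. The set $S$ is affinely independent exactly when
$\sum\alpha_t\ne0$. The same applies to $T'$, with coefficients $\alpha'$.

Replacing $x_t$ by $-x_t$ keeps us in $\cR$ and changes the signs of $\alpha_t$
and $\alpha'_t$. If $\alpha$ and $\alpha'$ have the same support, they are
proportional by uniqueness, and we choose signs so that $\alpha\ge0$. Otherwise
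we may assume that some $t$ lies in the support of $\alpha'$ but not in that of
$\alpha$. We first arrange $\alpha\ge0$, and then choose the sign of $x_t$ so
that $\sum\alpha'_s\ne0$. In either case both $S$ and $S'$ affinely span the
hyperplane $\R^X\oplus\R^{m-1}$. Thus $c=c'=0$, and $w,w'$ are unit normals to
this hyperplane. Hence $\Phi=16$ and $f\ne0$.

Now start from any $m$-representation. Its restriction to $U_{m-1}$ lies in
$\cR$. By Lemma~\ref{lem:density}, an arbitrarily small perturbation within
$\cR$ makes $f$ nonzero for all pairs $u,v$ at once. Give each vertex of
$V_{m-1}$ the nearby unit vector orthogonal to its $m-1$ earlier neighbors.
Linear independence is an open condition, so the result is again an
$m$-representation.
\end{proof}

\begin{proposition}[Faithful completion]\label{prop:complete}
If no three critical vertices are mutual twins in $H$, then $H$ has a faithful
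realization in $\R^d$.
\end{proposition}
\begin{proof}
Choose $x$ by Lemma~\ref{lem:apex}. Put each vertex of $V_m$ at one of its
apexes, giving different apexes to critical twins. Let $H^+$ be obtained from
$H$ by making every vertex of $X$ adjacent to all other vertices. Then $p$ is a
placement of $H^+$. It is regular at the vertices of $X\cup U_m$
by~\eqref{eq:indep}, and at each $v\in V_m$ because an apex lies outside
$\aff p(A(v))$. Hence it is also a regular placement of $H$.

We check the twin condition of Lemma~\ref{lem:release}. Let $u<v$ be twins with
$|N^-(v)|=d$. Then $v$ is critical. Since $u$ is not adjacent to $v$, it lies
outside $X$. By Lemma~\ref{lem:layers}(iii) it lies in $V_m$, and so it is
critical too. Hence $p_u\ne p_v$.

To release the nonedges we use the following motions. Let $z\in U_m$, so that
$|A(z)|\le d-1$. Keep the vertices before $z$ fixed, move $z$ to a point
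$y\in\Sigma(p(A(z)))$ near $p_z$, and extend to a placement $q$ of $H^+$ by
Lemma~\ref{lem:extend}(i). Call this family of placements a
\emph{$z$-motion}. We have $\Gamma(p(A(z)))\subseteq\Sph$, and no apex lies on
$\Sph$. So Lemma~\ref{lem:sphere} gives the following fact.
\begin{itemize}
\item[$(*)$] For $v\in V_m$, the equations $q_v=p_v$ and $\|q_v-q_z\|=\sqrt2$
cannot both hold for all $y$ near $p_z$ in a $z$-motion.
\end{itemize}
Let $u<v$ be nonadjacent in $H$.

\smallskip\noindent\emph{Case 1: $u\in X$ or $v\notin V_m$.}
The set $N^-(v)+u$ lies in $X\cup T$ for an admissible $T$ with $|T|\le m$.
Indeed, take $T=\emptyset$ if $v\in X$. Take $T=N_F^-(v)$ if $u\in X$ and
$v\notin X$. Otherwise take $T=N_F^-(v)+u$, which is admissible because
$\ell(u)\le\ell(v)\le m-1$. By~\eqref{eq:indep} and
Lemma~\ref{lem:extend}(ii), the nonedge is released.

\smallskip\noindent\emph{Case 2: $u\in U_m$ and $v\in V_m$.}
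Suppose that $uv$ is not released. Let $T=N_F(v)+u$, and let $z\in U_m$ be its
last vertex. The set $T-z$ has size $m$, and it is admissible. This is clear if
$z=u$. Otherwise delete $z$ from $N_F(v)$ and add $u$, using
Lemma~\ref{lem:layers}(ii) and $\ell(u)\le m-1$. So $S=p(X\cup(T-z))$ is a basis
of $\R^d$.

In a small $z$-motion, $q_v$ is at distance $\sqrt2$ from every point of
$q(X\cup T)$. The vertices of $X\cup(T-z)$ precede $z$ and do not move. Thus
$q_v$ lies in the two-point set $\Sigma(S)$, and $q_v=p_v$ by continuity. Since
$z\in T$, this contradicts $(*)$.

\smallskip\noindent\emph{Case 3: $u,v\in V_m$.}
If neither has a neighbor in $V_{m-1}$, then $\|p_u-p_v\|\ne\sqrt2$ by
Lemma~\ref{lem:apex}. Otherwise the last vertex $z$ of $N_F(u)\cup N_F(v)$ lies
in $V_{m-1}$. It has $m-1$ earlier neighbors in $F$ and degree at most $m$
there, so it is adjacent to only one of $u,v$. Their relative order plays no
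role in this case, so we may assume that $z$ is adjacent to $v$.

Suppose that $uv$ is not released, and consider a small $z$-motion. No vertex of
$A(u)$ moves, so $q_u=p_u$. No vertex of $A(v)-z$ moves either. Hence $q_v$ lies
in $\Sigma(S_0)$, where $S_0=p(A(v)-z)$ has $d-1$ points, and it is at distance
$\sqrt2$ from $p_u$. We have $\Gamma(S_0)\subseteq\Sph$ and $p_u\notin\Sph$, so
Lemma~\ref{lem:sphere} leaves at most two positions for $q_v$. Again $q_v=p_v$,
which contradicts $(*)$ because $zv$ is an edge.

\smallskip
All nonedges are released, and Lemma~\ref{lem:release} completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:triple} to $H$.

\smallskip\noindent\emph{Case 1: alternative (i) holds.}
For the set $X$ that it provides, the critical vertices are pairwise
nonadjacent, have degree $d$, and are adjacent to all of $X$. So there are at
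most two of them, and Proposition~\ref{prop:complete} applies.

\smallskip\noindent\emph{Case 2: alternative (ii) holds.}
If $k=2$, then $d=3$ and $H$ is the stated exception. If $k\ge3$, then
$2k\le3(k-1)=d$. Choose $k$ mutually orthogonal planes through the origin, and
inscribe an equilateral triangle in the unit circle of each. Distances between
different triangles equal $\sqrt2$, and distances within a triangle equal
$\sqrt3$. Placing the isolated vertices far from these points and from each
other gives a faithful realization.

\smallskip
The values of $g(d)$ now follow from Proposition~\ref{prop:sharp} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The upper bound is in Proposition~\ref{prop:sharp}. For the lower bound, let $H$
be bipartite with sides $A,B$ and $e(H)<\binom{d+3}{2}-6$. After adding isolated
vertices we may assume that $|B|\ge d$. List $B$ as $b_1,b_2,\ldots$ with
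degrees $\beta_1\ge\beta_2\ge\cdots$. Some $j\in\{2,\dots,d-1\}$ satisfies
$\beta_{j+1}\le d-j+1$. Otherwise
$\beta_3\ge d,\ \beta_4\ge d-1,\ \ldots,\ \beta_d\ge3$, and
\[
 e(H)\ge2d+\sum_{i=3}^d i=\binom{d+3}{2}-6 .
\]
Put $X=\{b_1,\dots,b_j\}$ and $k=d-j+1$, so that $2\le k\le d-1$. Write
$\R^d=L\oplus L^\perp$ with $\dim L=j-1$ and $\dim L^\perp=k$.

Place $X$ at $j$ affinely independent unit vectors of $L$. Place $A$ at unit
vectors of $L^\perp$ so that any $k+1$ or fewer are affinely independent. This
can be done one point at a time, since $k\ge2$. Each $b\in B\setminus X$ has at
most $k$ neighbors. The flat spanned by $\Sigma(p(N(b)))$ contains a translate
of $L$, so we can choose $p_b\in\Sigma(p(N(b)))$ outside $L^\perp$.

Order the vertices as $X$, then $A$, then $B\setminus X$. No point of $p(A)$
lies in $L$, and no point of $p(B)$ lies in $L^\perp$. It follows that $p$ is a
regular placement. Every vertex has at most $\max\{j,k\}\le d-1$ earlier
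neighbors. We claim that $p_u\notin\aff p(N^-(v))$ for all nonadjacent $u<v$.
\begin{itemize}
\item If $v\in X$, then $N^-(v)$ is empty.
\item If $v\in A$, then $N^-(v)\subseteq X$. For $u\in X$ the claim follows from
affine independence, and for $u\in A$ it follows from $p_u\notin L$.
\item If $v\in B\setminus X$, then $N^-(v)$ consists of at most $k$ vertices of
$A$. For $u\in A$ the claim follows from affine independence, and for $u\in B$
it follows from $p_u\notin L^\perp$.
\end{itemize}
Lemmas~\ref{lem:extend}(ii) and~\ref{lem:release} now give a faithful
realization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Take $X=\emptyset$ in Proposition~\ref{prop:complete}. Critical vertices have
degree $d$, so no three of them are mutual twins. If $d=\Delta(H)+1$, there are
no vertices of degree $d$ at all.
\end{proof}

\section{Sharpness and an exact realization}\label{sec:sharp}
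For $d\ge3$, let $W_d$ be the following bipartite graph, taken from~\cite{AK}.
One side is $\{a_1,\dots,a_d\}$. The other side has three vertices
$b_1,b_2,b_3$ adjacent to every $a_i$, and, for each $3\le i\le d-1$, a vertex
$c_i$ adjacent to exactly $a_1,\dots,a_i$. Thus $W_3=K_{3,3}$, and
\[
 \Delta(W_d)=d,\qquad e(W_d)=3d+\sum_{i=3}^{d-1}i=\binom{d+3}{2}-6 .
\]
We include the proof of the next statement for completeness.

\begin{proposition}\label{prop:sharp}
Neither $K_{d+2}$, for $d\ge1$, nor $W_d$, for $d\ge3$, has a faithful
realization in $\R^d$.
\end{proposition}
\begin{proof}
The vertices of a regular simplex are affinely independent, which excludes
$K_{d+2}$.

Suppose that $W_d$ has a faithful realization, and identify vertices with
points. The points $a_1,a_2,a_3$ are distinct and lie on a sphere about $b_1$,
so they are affinely independent. For $3\le i\le d-1$, the affine function
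\[
 y\longmapsto\|y-c_i\|^2-\|y-b_1\|^2
\]
vanishes at $a_1,\dots,a_i$. By faithfulness it does not vanish at $a_{i+1}$.
Hence $a_1,\dots,a_d$ are affinely independent. At most two points of $\R^d$ are
at distance $\sqrt2$ from all of them, but $b_1,b_2,b_3$ are three such points.
\end{proof}

For $d\ge3$, the graph $W_d$ also shows that the hypothesis on twins in
Theorem~\ref{thm:deg} cannot be dropped, and that the bound $\Delta+1$ is
optimal. The next example shows that two critical vertices can occur in the
proof of Theorem~\ref{thm:main}.

\begin{example}
Let $H$ be $K_{d+2}$ with one edge $uv$ deleted, so that
$e(H)=\binom{d+2}{2}-1$. Take $X=V(H)\setminus\{u,v\}$. Then $m=0$, and $u,v$ are
critical twins. With $X$ at the standard basis of $\R^d$, their apexes are
\[
 \lambda_\pm(1,\dots,1),\qquad \lambda_\pm=\frac{1\pm\sqrt{d+1}}{d},
\]
where $\lambda_\pm$ are the roots of $d\lambda^2-2\lambda-1=0$. The squared
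distance between the apexes is $4(d+1)/d>2$. So this placement is already
faithful.
\end{example}

\section{Conclusion and open questions}\label{sec:conclusion}
The faithful and the ordinary edge thresholds coincide, and the bipartite
construction of Alon and Kupavskii is optimal. For the general threshold and the
degree bound, one-coordinate lifts put all but one layer of the graph on a
sphere. The last layer is placed off that sphere, and this position is what
prevents its nonedges from being locked at unit length.

Two questions remain. For $d\ge5$, does every graph with fewer than
$\binom{d+3}{2}-6$ edges and no faithful realization in $\R^d$ contain
$K_{d+2}$? A positive answer would unify Theorems~\ref{thm:main}
and~\ref{thm:bip} in these dimensions. Also, which graphs of maximum degree $d$
that do contain three twins of degree $d$ are faithfully realizable in $\R^d$?
For $d=3$ these graphs have a component $K_{3,3}$, so none is. For $d\ge4$,
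$K_{d,d}$ is realizable on two orthogonal circles and $W_d$ is not realizable.

\section*{Declarations}
\noindent\textbf{Use of artificial intelligence.}
This manuscript was produced by an AI language model. No proof depends on
machine computation.

\end{document}
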